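\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\GG}{{\mathbb G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\varps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\htens}{\mathbin{\bar{\otimes}}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
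\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Dimension flatness and coamenability]{Dimension flatness and coamenability for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyed proved that the higher $L^2$-Betti numbers of the Gelfand dual of a compact connected Lie group vanish, by showing that its von Neumann algebra is dimension flat over the algebra of matrix coefficients. He later extended this to coamenable quantum groups. We determine the exact range of this vanishing theorem once coefficients or bimodules are admitted. For a compact quantum group $\GG$ with tracial Haar state, coamenability is shown to be equivalent to dimension flatness with coefficients in the hyperfinite $\mathrm{II}_1$-factor, to dimension flatness for $\GG\times\GG$, and to dimension flatness for bimodules. The main step is purely algebraic: a tensor product of two non-amenable complex algebras never satisfies the strong rank condition. The converse for $\GG$ itself with scalar coefficients is left open.
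\end{abstract}

\maketitle

\section{Introduction and definitions}

The higher $L^2$-Betti numbers of an amenable group vanish, and W.~L\"uck traced this back to a flatness property of the group von Neumann algebra over the group ring (\cite[Thm.~6.37]{Luck02}). The property makes sense for any \emph{tracial $*$-algebra}, by which we mean a weakly dense, unital $*$-subalgebra $R$ of a finite von Neumann algebra $\N$ with a fixed faithful, normal, tracial state.

\begin{defi}
A tracial $*$-algebra $R\subseteq\N$ is called dimension flat if
\[
\dim_\N\Tor_n^R(\N,Z)=0
\]
for every left $R$-module $Z$ and every $n\geq 1$. Here $\dim_\N$ is L\"uck's dimension function.
\end{defi}

Let $\GG$ be a compact quantum group with tracial Haar state $h$, let $A_0$ be its Hopf $*$-algebra of matrix coefficients and let $\M$ be the von Neumann algebra generated by $A_0$ on $L^2(A_0,h)$. In \cite{Kyed}, D.~Kyed defined the $L^2$-Betti numbers of $\GG$ as $\dim_\M\Tor_n^{A_0}(\M,\CC)$. For a compact connected Lie group he obtained their vanishing in positive degrees by proving that $A_0$ is dimension flat (\cite[Thm.~3.3]{Kyed}). This parallels a theorem of A.~Connes and D.~Shlyakhtenko, by which $\N\odot\N^\op$ is dimension flat when $\N$ is commutative (\cite[Section~5]{CS}). Kyed's theorem was extended to all coamenable $\GG$ in \cite{Kyed-coam}, and then to tracial $*$-algebras satisfying a F{\o}lner condition by V.~Alekseev and Kyed in \cite{AK}.

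The question is whether these results cover the whole range. For group rings this was conjectured by L\"uck (\cite[Conj.~6.48]{Luck02}). Kyed and H.~D.~Petersen proved a version with coefficients coming from measure preserving actions (\cite{KP}). The conjecture itself was deduced by P.~Kropholler and K.~Lorensen (\cite{KL}) from an argument of L.~Bartholdi (\cite{Bar}), which rests on the combinatorics of finite subsets of a group. We know of no earlier converse for general quantum groups. Our main result is the following:

\begin{thm}\label{main}
For a compact quantum group $\GG$ with tracial Haar state the following are equivalent.
\begin{itemize}
\item[(i)] $\GG$ is coamenable.
\item[(ii)] $\B\odot A_0\subseteq\B\htens\M$ is dimension flat for every finite von Neumann algebra $\B$.
\item[(iii)] $\B\odot A_0\subseteq\B\htens\M$ is dimension flat for some $\mathrm{II}_1$-factor $\B$.
\item[(iv)] The algebra $A_0\odot A_0\subseteq\M\htens\M$ of matrix coefficients of $\GG\times\GG$ is dimension flat.
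\item[(v)] $A_0\odot A_0^\op\subseteq\M\htens\M^\op$ is dimension flat.
\end{itemize}
If $\GG$ is not coamenable, each algebra in \textup{(iii)--(v)} has a finitely presented module whose first $\Tor$-group has positive dimension.
\end{thm}

Taking $\B=\CC$ in (ii) gives back the vanishing theorems of \cite{Kyed} and \cite{Kyed-coam}. By (iv), the coamenable quantum groups form the largest class, closed under products, on which the conclusion of \cite[Thm.~3.3]{Kyed} holds. The implications out of (i) follow from the known F{\o}lner argument, and the new content lies in the implications back to (i). These come from a result about abstract algebras, for which we use amenability in the sense of G.~Elek (\cite{Elek1}).

\begin{defi}\label{amen}
A left module $X$ over an algebra $R$ is amenable if for every finite dimensional subspace $V\subseteq R$ and every $\varps>0$ there is a non-zero, finite dimensional subspace $K\subseteq X$ with $\dim(K+VK)\leq(1+\varps)\dim K$. The algebra $R$ is amenable if it is amenable as a left module over itself.
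\end{defi}

\begin{thm}\label{algebraic}
Let $X$ and $Y$ be non-amenable modules over complex algebras $R_1$ and $R_2$. Then there is a matrix over $R_1\odot R_2$, with more columns than rows, which acts injectively on column vectors with entries in $X\odot Y$.
\end{thm}

Both tensor factors are needed here. The free skew field is non-amenable (\cite{Elek2}), but over a skew field every matrix with more columns than rows has a kernel. For the same reason our method falls short of one natural statement: \emph{we do not prove that dimension flatness of $A_0$ alone implies coamenability.}

Section \ref{vanishing} contains the vanishing result with coefficients. Section \ref{algsection} is devoted to Theorem \ref{algebraic} and involves no quantum groups. In Section \ref{converse} we show that $A_0$ is non-amenable when $\GG$ is not coamenable, and that every $\mathrm{II}_1$-factor is non-amenable as an abstract algebra; this completes the proof of Theorem \ref{main}. In Section \ref{consequences} we deduce that the flatness theorem of Connes and Shlyakhtenko fails for every $\mathrm{II}_1$-factor, and we characterize amenable algebras in ring theoretic terms.

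\vspace{0.3cm}
\paragraph{\emph{Notation.}}
Algebras are complex and unital, compact quantum groups have separable $C^*$-algebras, and finite von Neumann algebras carry a fixed faithful, normal, tracial state $\tau$. We write $\odot$ for algebraic tensor products and $\htens$ for those of von Neumann algebras. An unadorned $\dim$ is the dimension over $\CC$. For a vector space $H$ we identify $H^d$ with $\CC^d\odot H$. The usual trace is $\Tr$, the normalized trace on $\MM_d(\CC)$ is $\tr$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We use the following properties of $\dim_\N$ from \cite[Chapter~6]{Luck02}: it is additive on short exact sequences, a direct limit of zero-dimensional modules is zero-dimensional, and the dimension of a submodule of $\N^n$ is the Murray-von Neumann dimension of its closure in $L^2(\N)^n$.

\section{A vanishing result with coefficients}\label{vanishing}

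In this section $\GG$ has tracial Haar state and $\B$ is a finite von Neumann algebra. We put $R=\B\odot A_0$ and $\N=\B\htens\M$. For a finite set $F$ of classes of irreducible corepresentations, $A_F\subseteq A_0$ denotes the span of their matrix coefficients and $|F|=\dim A_F$. Given two such sets, $FS$ is the set of irreducible summands of the products $u\tens v$ with $u\in F$ and $v\in S$. By \cite[Section~4]{Kyed-coam}, a coamenable $\GG$ satisfies F{\o}lner's condition: for all finite $S$ and all $\varps>0$ there is a finite, non-empty $F$ with
\begin{align}\label{folner}
|FS|\leq(1+\varps)|F|.
\end{align}

\begin{thm}\label{flat}
If $\GG$ satisfies F{\o}lner's condition, then $\B\odot A_0$ is dimension flat.
\end{thm}

The proof is the dimension count of \cite{Luck02,Kyed-coam,AK}, carried out over $\B$. It uses one estimate.

\begin{lem}\label{compress}
For every left $\N$-submodule $E\subseteq\N^n$ and every finite $F$ we have
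\[
\dim_\B\big(E\cap(\B\odot A_F)^n\big)\leq|F|\dim_\N E.
\]
\end{lem}

\begin{proof}
The closure of $E$ is $L^2(\N)^nQ$ for a projection $Q\in\MM_n(\N)$ with $\sum_k\tau(Q_{kk})=\dim_\N E$. Compress right multiplication by $Q$ to the Hilbert $\B$-module $(L^2(\B)\odot A_F)^n$. The result is a positive, $\B$-linear contraction which fixes $E\cap(\B\odot A_F)^n$ pointwise, so its trace over $\B$ bounds the left-hand side. The elements $e=\sqrt{\dim u}\,u_{ij}$, with $u\in F$, form an orthonormal basis of $A_F$, and $\sum_ee^*e=|F|1$ by unitarity. The trace is therefore
\[
\sum_k\sum_e\tau\big((1\tens e^*e)Q_{kk}\big)=|F|\dim_\N E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By dimension shifting it suffices to treat $\Tor_1$. Since $\Tor$ commutes with direct limits, we may assume that $Z$ is the cokernel of a map $R^n\to R^l$, given by right multiplication by a matrix $T$. If $I\subseteq R^n$ is the kernel of this map, then
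\[
\Tor_1^R(\N,Z)=\{x\in\N^n\mid xT=0\}/\N I.
\]
Choose a finite $S$ such that $T$ has entries in $\B\odot A_S$, and choose $F$ as in (\ref{folner}). Then $T$ maps $(\B\odot A_F)^n$ into $(\B\odot A_{FS})^l$. Applying Lemma \ref{compress} to the kernel and the image of this $\B$-linear map, we get
\[
n|F|\leq|F|\dim_\N(\N I)+(1+\varps)|F|\dim_\N(\N^nT).
\]
As $\varps$ is arbitrary, $\dim_\N(\N I)\geq n-\dim_\N(\N^nT)$. The right-hand side is the dimension of $\{x\in\N^n\mid xT=0\}$, so the quotient has dimension zero.
\end{proof}

\section{Injective matrices over tensor products}\label{algsection}

Here we prove Theorem \ref{algebraic}. The idea is that a relation $\sum_i(U_i\tens U_i')\psi_i=0$ forces the tensors $\psi_i$ to have small rank, provided that the $U_i$ move the common left support of the $\psi_i$ to nearly independent positions and the $U_i'$ do the same on the right. We first construct such operators. We then take the $\psi_i$ to be so many linear combinations of the unknowns that their ranks cannot all be small.

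\subsection{Generic ranks}
Part (a) of the first lemma goes back to H.~Flanders (\cite{Flanders}). Part (b) is a form of the Schwartz-Zippel lemma with multiplicities (cf.~\cite{DKSS}).

\begin{lem}\label{generic}
Let $L_1,\dots,L_\nu\colon K\to K'$ be linear maps between finite dimensional spaces. Put $L(t)=\sum_it_iL_i$ and $\rho=\max_{t\in\CC^\nu}\rk L(t)$.
\begin{itemize}
\item[(a)] If $\rk L(t)=\rho$, then $L_i(\ker L(t))\subseteq\im L(t)$ for all $i$.
\item[(b)] The average of $\rk L(t)$ over $t\in\{1,\dots,q\}^\nu$ is at least $(1-\nu/q)\rho$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $x_1,\dots,x_\rho$ such that the vectors $L(t)x_j$ form a basis of $\im L(t)$. Suppose that $L(t)x=0$ and $L_ix\notin\im L(t)$. For small $s\neq0$ the vectors $(L(t)+sL_i)x_j$ and $L_ix=(L(t)+sL_i)s^{-1}x$ are then linearly independent, which contradicts the maximality of $\rho$.

(b) Consider first a matrix $C+tD$ in one variable, over a field of characteristic zero, with generic rank $\sigma$. A non-zero $\sigma\times\sigma$ minor has degree at most $\sigma$, and it vanishes at a point $t_0$ to order at least $\sigma-\rk(C+t_0D)$. The average rank over $q$ points is thus at least $(1-1/q)\sigma$. Now specialize $t_1,\dots,t_\nu$ one at a time, working over the field of rational functions in the remaining variables. This gives the lower bound $(1-1/q)^\nu\rho\geq(1-\nu/q)\rho$.
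\end{proof}

\subsection{Thin subspaces}
Non-amenability enters the proof only through the following notion.

\begin{defi}
A subspace $S\subseteq H^d$ is $\varps$-thin if $\dim(S\cap K^d)\leq\varps d\dim K$ for every finite dimensional subspace $K\subseteq H$.
\end{defi}

A subspace of an $\varps$-thin subspace is clearly $\varps$-thin.

\begin{lem}\label{graph}
Let $X$ be a non-amenable $R$-module and let $0<\varps\leq1$. For arbitrarily large $b\in\NN$ there is a matrix $\gamma\in\MM_{2b,b}(R)$ such that $\gamma\colon X^b\to X^{2b}$ is injective and has $\varps$-thin image.
\end{lem}

\begin{proof}
Take a subspace $V_0$ for which the condition in Definition \ref{amen} fails, and let $V$ be a high power of $\CC1+V_0$. Then $\dim VK\geq(2/\varps)\dim K$ for all finite dimensional $K\subseteq X$. Let $v_1,\dots,v_\nu$ be a basis of $V$ and fix an integer $q\geq\nu/\varps$. For any multiple $b$ of $q^\nu$, let $a_1,\dots,a_b$ list the elements $\sum_it_iv_i$ with $t\in\{1,\dots,q\}^\nu$, each equally often. Define
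\[
\gamma(x_1,\dots,x_b)=(x_1,\dots,x_b,a_1x_1,\dots,a_bx_b).
\]
Given $K$, let $L(t)\colon K\to(K+VK)/K$ be induced by $a=\sum_it_iv_i$. At a point $t$ of maximal rank, Lemma \ref{generic}(a) gives $V\ker L(t)\subseteq K+aK$, and hence $\dim\ker L(t)\leq\varps\dim K$. By Lemma \ref{generic}(b) the average rank over the grid is at least $(1-\varps)^2\dim K$. Consequently
\[
\dim(\im\gamma\cap K^{2b})=\sum_{j=1}^b\dim\{x\in K\mid a_jx\in K\}\leq2\varps b\dim K.\qedhere
\]
\end{proof}

The next lemma turns thinness into an operator inequality. Its proof is a variational argument in the style of Kempf-Ness (\cite{KN}) and of operator scaling (\cite{Gurvits}).

\begin{lem}\label{scaling}
Let $H$ be finite dimensional and let $S\subseteq H^d$ be $\varps$-thin. There is an inner product on $H$ for which the orthogonal projection $P$ of $\CC^d\odot H$ onto $S$ satisfies $(\tr\tens\id)(P)\leq2\varps$.
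\end{lem}

\begin{proof}
Start from any inner product and let $J\colon S\to H^d$ be the inclusion. For positive, invertible operators $z\leq1$ on $H$ put
\[
f(z)=2\varps d\log\det z-\log\det\big(J^*(1\tens z)J\big).
\]
We first show that $f$ attains its maximum. Let $y\geq0$ have norm one. By the Cauchy-Binet formula, $\det(J^*(1\tens e^{-ty})J)$ is a sum of exponentials in $t$ with non-negative coefficients. Hence $t\mapsto f(e^{-ty})$ is concave.

Let $y_1<\dots<y_k$ be the eigenvalues of $y$ and put $y_0=0$. Let $H_j$ be the sum of the eigenspaces for $y_j,\dots,y_k$, and put $S_j=S\cap H_j^d$ and $S_{k+1}=0$. Choose a basis of $S$ by lifting bases of the quotients $S_j/S_{j+1}$. For a basis vector $x$ coming from $S_j/S_{j+1}$, the vector $e^{ty_j/2}(1\tens e^{-ty/2})x$ converges, as $t\to\infty$, to the component of $x$ in the $y_j$-eigenspace. These limits are linearly independent. Therefore $\log\det(J^*(1\tens e^{-ty})J)=-\kappa t+O(1)$, where
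\begin{align*}
\kappa&=\sum_jy_j\dim(S_j/S_{j+1})=\sum_j(y_j-y_{j-1})\dim S_j\\
&\leq\varps d\sum_j(y_j-y_{j-1})\dim H_j=\varps d\Tr(y).
\end{align*}
It follows that $f(e^{-ty})\to-\infty$.

Suppose that the set $\{z\mid f(z)\geq0\}$, which contains $1$, were not compact. It would then contain elements $\exp(-t_ny^{(n)})$ with $t_n\to\infty$, where the $y^{(n)}$ are positive of norm one and converge to some $y$. Since $f(1)=0$, concavity would give $f(e^{-ty})\geq0$ for all $t\geq0$, a contradiction. So $f$ has a maximum point $z$.

Let $P$ be the projection onto $(1\tens z^{1/2})S$. For $w\geq0$ and $t\geq0$ we have $z^{1/2}e^{-tw}z^{1/2}\leq1$, and differentiating $f$ along this path at $t=0$ yields
\[
-2\varps d\Tr(w)+\Tr\big(P(1\tens w)\big)\leq0.
\]
Thus $(\tr\tens\id)(P)\leq2\varps$, and the inner product $\langle z\,\cdot,\cdot\rangle$ has the required property.
\end{proof}

\subsection{Nearly independent translates}
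We quote two results about the free group $\FF_k$ and its left regular representation $\lambda$.
\begin{itemize}
\item Haagerup's inequality (\cite[Lem.~1.4]{Haagerup}): if $f\in\CC\FF_k$ is supported on the reduced words of length $l$, then $\|\lambda(f)\|\leq(l+1)\|f\|_{\ell^2}$.
\item The theorem of C.~Bordenave and B.~Collins (\cite{BC}), for the representation $W\mapsto W\tens\bar W$: let the generators of $\FF_k$ act on the Hilbert space of traceless $d\times d$ matrices by conjugation with independent Haar distributed unitaries. For each $f\in\CC\FF_k$, the norm of $f$ in this representation converges in probability to $\|\lambda(f)\|$ as $d\to\infty$.
\end{itemize}
The idea of bounding dimensions through a spectral gap for the conjugation action on projections is taken from the work of A.~Lubotzky and E.~Zelmanov on dimension expanders (\cite{LZ}). What matters in the following statement is that the constant $6/\sqrt m$ and the shape $2b\times b$ do not depend on the number of translates.

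\begin{prop}\label{translates}
Let $X$ be a non-amenable $R$-module and let $m,r_0\in\NN$. There exist $b\in\NN$ and matrices $U_{s,i}\in\MM_{2b,b}(R)$, for $1\leq s\leq m$ and $1\leq i\leq r_0$, with the following property. For every finite dimensional subspace $S\subseteq X^b$ and every $r\leq r_0$, the maps
\[
U_s\colon S^r\to X^{2b},\qquad(x_1,\dots,x_r)\mapsto\sum_{i=1}^rU_{s,i}x_i,
\]
satisfy
\[
\frac1m\sum_{s=1}^m\dim\ker U_s\leq\frac{6}{\sqrt m}\,r\dim S.
\]
\end{prop}

\begin{proof}
In the free group on generators $g_{s,i}$, the element
\[
f_r=\sum_{s=1}^m\ \sum_{i,j\leq r,\ i\neq j}g_{s,i}^{-1}g_{s,j}
\]
is a sum of fewer than $mr^2$ distinct reduced words of length two, so $\|\lambda(f_r)\|\leq3r\sqrt m$. For all large $d$ we can therefore find unitaries $W_{s,i}\in\MM_d(\CC)$ such that, for every $r\leq r_0$,
\begin{align}\label{gap}
\Big\|\sum_{s=1}^m\ \sum_{i,j\leq r,\ i\neq j}\Ad(W_{s,i}^*W_{s,j})\Big\|\leq4r\sqrt m
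\end{align}
on the traceless matrices. Apply Lemma \ref{graph} with $\varps=1/(r_0\sqrt m)$, taking $b$ so large that (\ref{gap}) can be arranged for $d=2b$. Put $U_{s,i}=W_{s,i}\gamma$.

Given $S$, choose a finite dimensional $H\subseteq X$ with $\gamma S\subseteq H^d$. Give $H$ the inner product from Lemma \ref{scaling}, and let $P$ be the projection onto $\gamma S$. Identify $S$ with $\gamma S$. Then $U_s^*U_s=1+D_s$, where the block matrix $D_s$ has zero diagonal and off-diagonal entries $PW_{s,i}^*W_{s,j}P$. Since $D_s=-1$ on $\ker U_s$, we have
\[
\dim\ker U_s\leq\|D_s\|_2^2=\sum_{i\neq j}\Tr\big(P\Ad(W_{s,i}^*W_{s,j})(P)\big).
\]
Write $P=P_0+P_1$ with $P_0=1\tens(\tr\tens\id)(P)$. This corresponds to the orthogonal splitting of $\MM_d(\CC)$ into scalar and traceless matrices, which is invariant under conjugation. Moreover $\|P_0\|_2^2=\Tr(PP_0)\leq2\varps\dim S$ and $\|P_1\|_2^2\leq\dim S$. By (\ref{gap}),
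\[
\frac1m\sum_{s=1}^m\dim\ker U_s\leq r^2\|P_0\|_2^2+\frac{4r}{\sqrt m}\|P_1\|_2^2\leq\frac{6r}{\sqrt m}\dim S.\qedhere
\]
\end{proof}

\subsection{The construction}
With these tools in place we can write down the matrix.

\begin{proof}[Proof of Theorem \ref{algebraic}]
Put $p=30$, $n=2^p$, $m=625(p+1)^2$ and $\delta=6/\sqrt m$. These numbers satisfy
\begin{align}\label{numbers}
8pm<n\qquad\text{and}\qquad4\delta(p+1)<1.
\end{align}
For $I\in\{1,2,4,\dots,2^{p-1}\}$, let $\Omega_I$ be the set of $I\times n$ matrices with entries in $\{1,\dots,2In\}$. Put $r_0=\max_II|\Omega_I|$. Proposition \ref{translates} provides matrices $U_{s,i}\in\MM_{2b,b}(R_1)$ for $X$ and $U'_{s,i}\in\MM_{2c,c}(R_2)$ for $Y$. We identify each of the sets $\Omega_I$ and $\Omega_I\times\{1,\dots,I\}$ with an initial segment of $\{1,\dots,r_0\}$.

Our unknowns are $\psi_1,\dots,\psi_n\in X^b\odot Y^c=(X\odot Y)^{bc}$. For each $I$ and each $s\leq m$ we impose the equations
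\begin{align}
\sum_{t\in\Omega_I}\sum_{i=1}^I\sum_{w=1}^nt_{iw}\,\big(U_{s,(t,i)}\tens U'_{s,t}\big)\psi_w&=0,\label{eq1}\\
\sum_{t\in\Omega_I}\sum_{i=1}^I\sum_{w=1}^nt_{iw}\,\big(U_{s,t}\tens U'_{s,(t,i)}\big)\psi_w&=0\label{eq2}
\end{align}
in $X^{2b}\odot Y^{2c}=(X\odot Y)^{4bc}$. This system is given by a matrix over $R_1\odot R_2$ with $8pm\,bc$ rows and $n\,bc$ columns. By (\ref{numbers}) it has more columns than rows, so it remains to show that it has no non-zero solution.

Suppose that $(\psi_w)$ is a non-zero solution. Let $K\subseteq X^b$ and $K'\subseteq Y^c$ be the smallest subspaces with $\psi_w\in K\odot K'$ for all $w$; they are finite dimensional and non-zero. Interchanging $X$ and $Y$ interchanges (\ref{eq1}) and (\ref{eq2}), so we may assume that
\[
\dim K\leq\dim K'=:k.
\]
View each $\psi_w$ as a linear map from the dual space $K'^*$ to $K$. By minimality of $K'$ these maps have no common kernel. For $t\in\MM_{I,n}(\CC)$ define
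\[
\Psi_I(t)\colon K'^*\to K^I,\qquad f\mapsto\Big(\sum_wt_{iw}\psi_w(f)\Big)_{i=1}^I.
\]

\vspace{0.2cm}
\noindent\emph{Claim. Let $I\in\{1,2,\dots,2^{p-1}\}$ be a power of two. Let $E\subseteq K'^*$ and $K_1\subseteq K$ be subspaces with $\psi_w(E)\subseteq K_1$ for all $w$ and $I\dim K_1\leq k$. Then $\rk(\Psi_I(t)|_E)\leq4\delta k$ for all $t\in\MM_{I,n}(\CC)$.}
\vspace{0.2cm}

To prove the claim, write $\Omega=\Omega_I$ and consider the maps
\[
U_s\colon K_1^{\Omega\times\{1,\dots,I\}}\to X^{2b}\qquad\text{and}\qquad U_s'\colon(K')^{\Omega}\to Y^{2c}
\]
from Proposition \ref{translates}. Let $E_s$ consist of those $(f_t)\in E^\Omega$ which, as functionals on $(K')^\Omega$, vanish on $\ker U_s'$. Its codimension in $E^\Omega$ is at most $\dim\ker U_s'$. For $(f_t)\in E_s$ there is a functional $\varphi$ on $Y^{2c}$ with $f_t=\varphi\circ U'_{s,t}|_{K'}$ for all $t\in\Omega$. Applying $\id\tens\varphi$ to (\ref{eq1}) gives
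\[
\sum_{t\in\Omega}\sum_{i=1}^IU_{s,(t,i)}\big(\Psi_I(t)f_t\big)_i=0.
\]
In other words, $\bigoplus_{t\in\Omega}\Psi_I(t)$ maps $E_s$ into $\ker U_s$. Hence
\[
\sum_{t\in\Omega}\rk(\Psi_I(t)|_E)\leq\dim\ker U_s+\dim\ker U_s'.
\]
The average over $s$ of the right-hand side is at most $\delta|\Omega|(I\dim K_1+k)\leq2\delta|\Omega|k$. By Lemma \ref{generic}(b), the left-hand side is at least $|\Omega|/2$ times the maximal rank of $\Psi_I(t)|_E$. The claim follows.

Let $\rho_I$ be the maximal rank of $\Psi_I(t)$, for $I=1,2,4,\dots,n$. The claim with $I=1$, $E=K'^*$ and $K_1=K$ shows that
\begin{align}\label{start}
\rho_1\leq4\delta k.
\end{align}
Next let $I\leq2^{p-1}$. Maximal rank is attained on a non-empty Zariski open set, so we can choose $t,t'\in\MM_{I,n}(\CC)$ such that $\Psi_I(t)$ has rank $\rho_I$ and the map $(\Psi_I(t),\Psi_I(t'))$ into $K^{2I}$ has rank $\rho_{2I}$. Put $E=\ker\Psi_I(t)$ and $K_1=\sum_w\psi_w(E)$. Lemma \ref{generic}(a), applied in the direction of each matrix unit, gives $K_1^I\subseteq\im\Psi_I(t)$. Thus $I\dim K_1\leq\rho_I\leq k$, and the claim yields
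\begin{align}\label{step}
\rho_{2I}-\rho_I=\rk(\Psi_I(t')|_E)\leq4\delta k.
\end{align}
Adding (\ref{start}) and the $p$ inequalities (\ref{step}), we obtain $\rho_n\leq4\delta(p+1)k<k$. But $\Psi_n(t)$ is injective when $t$ is the identity matrix, so $\rho_n=k$. This contradiction finishes the proof.
\end{proof}

\section{The converse of the vanishing theorem}\label{converse}

To apply Theorem \ref{algebraic} we must know that the algebras in Theorem \ref{main} are non-amenable. Both verifications start from the same remark.

\begin{obs}\label{gapobs}
Let $v_1,\dots,v_r$ be bounded operators on a Hilbert space with $\sum_iv_i^*v_i=1$. Assume that $\Phi(P)=\sum_iv_iPv_i^*$ has norm at most $\theta$ on the Hilbert-Schmidt operators. Then $\dim\sum_iv_iK\geq\theta^{-2}\dim K$ for every finite dimensional subspace $K$. Indeed, if $P$ is the projection onto $K$, then $\Phi(P)$ has range in $\sum_iv_iK$, and by the Cauchy-Schwarz inequality
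\[
(\dim K)^2=\big(\Tr\Phi(P)\big)^2\leq\rk\Phi(P)\cdot\theta^2\dim K.
\]
\end{obs}

\subsection{The non-coamenable case}
Write $\chi_u=\sum_iu_{ii}$ for the character of a finite dimensional unitary corepresentation $u$. We use the Kesten type criterion of G.~Skandalis: $\GG$ is coamenable if and only if $\|\chi_u\|_\M=\dim u$ for all $u$ (\cite[Thm.~6.1]{Banica}, \cite[Thm.~2.7.10]{NT}).

\begin{prop}\label{noncoam}
If $\GG$ has tracial Haar state and is not coamenable, then $A_0$ is a non-amenable algebra.
\end{prop}

\begin{proof}
Choose $u$ of dimension $d$ with $\theta=\|\chi_u\|_\M/d<1$. By \cite[Prop.~4.3]{Kyed}, the comultiplication followed by the antipode on the second leg extends to a $*$-homomorphism $\M\to\M\htens\M^\op$. It sends $\chi_u$ to $\sum_{i,j}u_{ij}\tens(u_{ij}^*)^\op$, which acts on the Hilbert-Schmidt operators on $L^2(A_0,h)$ as $P\mapsto\sum_{i,j}u_{ij}Pu_{ij}^*$. Observation \ref{gapobs} therefore applies to the operators $u_{ij}/\sqrt d$. If $V$ is their span, then $\dim VK\geq\theta^{-2}\dim K$ for all finite dimensional $K\subseteq A_0$.
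\end{proof}

\subsection{The factor case}
The hyperfinite factor has no spectral gap, so here we transfer the expansion from a free group by an algebraic argument.

\begin{prop}\label{factor}
Every $\mathrm{II}_1$-factor $\B$ is non-amenable as an abstract algebra.
\end{prop}

Let $g_1,\dots,g_8$ be the free generators of $\FF_8$, acting on $\ell^2(\FF_8)$. For scalar matrices $L_1,\dots,L_8\in\MM_{r,s}(\CC)$ and a tuple $a=(a_1,\dots,a_8)$ of operators we write $L(a)=\sum_iL_i\tens a_i$.

\begin{lem}\label{transfer}
There are $a_1,\dots,a_8\in\B$ such that $L(a)$ is injective on $\B^s$ whenever $L(g)$ is injective on $\ell^2(\FF_8)^s$.
\end{lem}

\begin{proof}
Choose a decreasing sequence of normal subgroups of $\FF_8$ of finite indices $n_k$ and with trivial intersection. Let $g_i^{(k)}\in\MM_{n_k}(\CC)$ be the image of $g_i$ in the regular representation of the $k$-th quotient. With normalized Lebesgue measures and traces, the infinite tensor product $\B_0$ of the algebras $L^\infty[0,2^{-k}]\htens\MM_{n_k}(\CC)$ embeds, preserving the trace, in the hyperfinite $\mathrm{II}_1$-factor and hence in $\B$. Let $t_k$ be the coordinate function on $[0,2^{-k}]$ and put
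\[
a_i=\sum_{k=1}^\infty t_k\,g_i^{(k)}\in\B_0,
\]
where the $k$-th term lies in the $k$-th tensor factor.

Assume that $L(g)$ is injective. The spectral measures of $L(g^{(k)})^*L(g^{(k)})$ converge weakly to that of $L(g)^*L(g)$, which has no atom at zero. Hence $\rk L(g^{(k)})/n_k\to s$.

Fix $k$ and write $\B_0=L^\infty[0,2^{-k}]\htens\MM_{n_k}(\CC)\htens\B_1$. Then $L(a)$ is a function $t\mapsto C+tD$, where $C$ is a matrix over $\B_1$ and $D=L(g^{(k)})$ is a scalar matrix. Choose scalar matrices $D',D''$ such that $D'DD''$ is the identity of size $\sigma=\rk D$. The kernels of the matrices $D'CD''+t$ on $\B_1^\sigma$, for distinct $t$, form a direct sum of right $\B_1$-modules. So all but countably many of them have dimension zero. It follows that $C+tD$ has von Neumann rank at least $\sigma$ over $\B_1$ for almost all $t$, and therefore that $L(a)$ has rank at least $\sigma/n_k$ over $\B_0$. Letting $k\to\infty$, we see that $L(a)$ has rank $s$. Its kernel projection in $\MM_s(\B_0)\subseteq\MM_s(\B)$ is thus zero.
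\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}]
The conjugation action of $\FF_8$ on the Hilbert-Schmidt operators on $\ell^2(\FF_8)$ is a multiple of the regular representation. By Haagerup's inequality, Observation \ref{gapobs} applies to the operators $g_i/\sqrt8$ with $\theta=2\sqrt8/8$. Thus
\begin{align}\label{free}
\dim\sum_ig_iH\geq2\dim H
\end{align}
for all finite dimensional $H\subseteq\ell^2(\FF_8)$.

Let $V$ be the span of the elements $a_i$ from Lemma \ref{transfer}. We show that $\dim VK\geq2\dim K$ for all finite dimensional $K\subseteq\B$. If not, let $K$ be a counterexample of minimal dimension, with basis $x_1,\dots,x_s$. Choose $L_1,\dots,L_8$ such that the rows of the system $L(a)x=0$ span all linear relations among the elements $a_ix_j$. By Lemma \ref{transfer} there is a non-zero $\xi\in\ell^2(\FF_8)^s$ with $L(g)\xi=0$. We therefore have well defined linear maps
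\[
\pi\colon K\to\ell^2(\FF_8),\ x_j\mapsto\xi_j,\qquad\pi'\colon VK\to\ell^2(\FF_8),\ a_ix_j\mapsto g_i\xi_j.
\]
The kernel $K_0$ of $\pi$ is a proper subspace of $K$, so $\dim VK_0\geq2\dim K_0$. Since $\pi'$ vanishes on $VK_0$,
\[
\dim\sum_ig_i\pi(K)\leq\dim VK-\dim VK_0<2\dim\pi(K),
\]
which contradicts (\ref{free}).
\end{proof}

\subsection{The characterization of coamenability}
It remains to pass from injective matrices to $\Tor$-groups, in the same way as for group rings in \cite{KL}.

\begin{prop}\label{notflat}
Let $R_1\subseteq\N_1$ and $R_2\subseteq\N_2$ be tracial $*$-algebras which are non-amenable as algebras. Put $R=R_1\odot R_2$ and $\N=\N_1\htens\N_2$. Then $\dim_\N\Tor_1^R(\N,Z)\geq1$ for some finitely presented left $R$-module $Z$.
\end{prop}

\begin{proof}
Theorem \ref{algebraic} gives $l<n$ and $T\in\MM_{l,n}(R)$ acting injectively on columns in $R^n$. Taking adjoints, we see that $x\mapsto xT^*$ is an injective map of left modules $R^n\to R^l$. It is therefore a free resolution of its cokernel $Z$. Hence $\Tor_1^R(\N,Z)$ is the kernel of an $\N$-linear map $\N^n\to\N^l$, and by additivity it has dimension at least $n-l$.
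\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Then $\GG$ satisfies F{\o}lner's condition, and so does $\GG\times\GG$, as one sees by using sets of the form $F\times F$. Theorem \ref{flat} now gives (ii), and with $\B=\CC$ it gives (iv). Clearly (ii) implies (iii). Conditions (iv) and (v) are equivalent, because the antipode defines a trace preserving $*$-isomorphism $A_0\to A_0^\op$ (\cite[Lem.~4.2]{Kyed}).

If $\GG$ is not coamenable, then $A_0$ and $A_0^\op$ are non-amenable by Proposition \ref{noncoam}. Every $\mathrm{II}_1$-factor is non-amenable by Proposition \ref{factor}. Proposition \ref{notflat} then shows that (iii), (iv) and (v) all fail, and it supplies the required finitely presented modules.
\end{proof}

\section{Consequences for bimodules and the Ore condition}\label{consequences}

The $L^2$-Betti numbers of Connes and Shlyakhtenko are computed over $R\odot R^\op$, and they vanish in positive degrees whenever this algebra is dimension flat. The first corollary shows that this can only happen for amenable $R$.

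\begin{cor}
If $R$ is a tracial $*$-algebra and $R\odot R^\op$ is dimension flat, then $R$ is amenable as an algebra. In particular, $\N\odot\N^\op$ is not dimension flat for any $\mathrm{II}_1$-factor $\N$, including the hyperfinite one.
\end{cor}

\begin{proof}
The involution is a conjugate linear isomorphism from $R$ to $R^\op$, so one of them is amenable exactly when the other is. Now apply Propositions \ref{notflat} and \ref{factor}.
\end{proof}

For the free group factors the last assertion also follows from the recent theorem of J.~Huang, K.~Kudaybergenov, F.~Sukochev and B.~Yan that their first $L^2$-Betti number is infinite (\cite{HKSY}).

A ring $\Lambda$ satisfies the \emph{strong rank condition} if there is no injective map of right modules $\Lambda^n\to\Lambda^l$ with $l<n$. For group algebras this condition characterizes amenability (\cite{Bar,KL}). After passing to the tensor square the same is true for all complex algebras.

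\begin{cor}
A complex algebra $R$ is amenable if and only if $R\odot R$ satisfies the strong rank condition. If $R\odot R$ is a domain, this holds if and only if $R\odot R$ is a right Ore domain.
\end{cor}

\begin{proof}
If $R$ is not amenable, apply Theorem \ref{algebraic} with $X=Y=R$. Assume that $R$ is amenable, and let $T$ be an $l\times n$ matrix with $l<n$ and entries in $V\odot V$, where $V\subseteq R$ is finite dimensional. Choose $\varps>0$ with $l(1+\varps)^2<n$, and choose $K$ as in Definition \ref{amen}. Then $T$ maps $(K\odot K)^n$ into the space $(VK\odot VK)^l$ of smaller dimension, so it has a kernel.

Finally, let $\Lambda$ be a domain. If $a\Lambda\cap b\Lambda=0$ with $a,b\neq0$, then the row $(a\ \ b)$ is injective on $\Lambda^2$. If instead $\Lambda$ is right Ore, a matrix with more columns than rows has a non-zero kernel vector over the skew field of fractions. Clearing denominators on the right gives one over $\Lambda$.
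\end{proof}

\end{document}
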